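# A short proof that the auto-equivalences of an abelian category have a Lie 2-algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhu proved that the 2-group $\mathbb{GL}(\mathcal C)$ of linear auto-equivalences of an (AB5) abelian category is good, and that its tangent stack is a Lie 2-algebra. We give a short, elementary proof. Tangent vectors are self-extensions of the identity functor, so goodness reduces to additivity of extensions. Every object embeds in one on which finitely many given extensions split, and there the bracket is a commutator of operators. This gives all the Lie 2-algebra axioms at once.

## 1. Introduction

### Setting

Let $S$ be a scheme and $\mathcal C$ a quasi-coherent sheaf of (AB5) abelian categories on $S$ [Ga, Z]. For each $\operatorname{Spec}A\to S$ we thus have an $A$-linear (AB5) category $\mathcal C_A$. For each $A\to B$, the category $\mathcal C_B$ is identified with the category of $B$-module objects in $\mathcal C_A$, compatibly with composition. A single $k$-linear (AB5) category is the case $S=\operatorname{Spec}k$. No generator is assumed, and functor categories are formed in a larger universe.

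The forgetful functor $\mathcal C_B\to\mathcal C_A$ is exact and faithful, with left adjoint $B\otimes-$. Tensor products are over $A$. An $A$-linear endofunctor $F$ of $\mathcal C_A$ has a base change $F_B$, obtained by applying $F$ to the underlying object and to the action of $B$. We write $\mathbf 1$ for the identity functor.

Let $G(A)=\mathbb{GL}(\mathcal C)(A)$ be the 2-group of $A$-linear auto-equivalences of $\mathcal C_A$. Throughout, $M$ and $N$ are free $A$-modules of finite rank, and $A\oplus M$ is the algebra with $M^2=0$. Put
$$\mathfrak g(A,M)=\ker\big(G(A\oplus M)\to G(A)\big),\qquad \mathfrak g(A)=\mathfrak g(A,A).$$
An object of $\mathfrak g(A,M)$ is an auto-equivalence $g$ together with an isomorphism $\iota:g\cong\mathbf 1$ on the subcategory $\mathcal C_A$ of objects killed by $M$. In Zhu's notation, $\mathfrak g=\mathfrak{gl}(\mathcal C)$.

Written out on $A$-points, goodness [Z, Definitions 5.1, 5.2] consists of two conditions. The first is Zhu's Condition (E).

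**(G1)** The functor $G(A\oplus M\oplus N)\to G(A\oplus M)\times_{G(A)}G(A\oplus N)$ is an equivalence.

Given (G1), the module maps $+:A^2\to A$ and $a:A\to A$ make $\mathfrak g(A)$ a strictly commutative $A$-linear Picard groupoid. We call this its *tangent linear structure*.

**(G2)** If $b_1,\dots,b_r$ is an $A$-basis of $B=A\oplus M$, the following functor is an equivalence:
$$\Phi:\ \mathfrak g(A)\otimes B=\mathfrak g(A)^r\to\mathfrak g(B),\qquad (x_k)\mapsto\sum_k b_k\,(x_k)_B .$$

A *Lie 2-algebra* [Z, Definition 6.4], a variant of the notion in [BC], is a strictly commutative $\mathcal O_S$-linear Picard stack with a bracket and with natural isomorphisms
$$
\begin{gathered}
{}[x+x',y]\cong[x,y]+[x',y],\qquad [ax,y]\cong a[x,y],\qquad\text{and likewise in }y,\\
[x,y]\cong-[y,x],\qquad [[x,y],z]+[[y,z],x]+[[z,x],y]\cong0,\qquad [x,x]\cong0,
\end{gathered}\tag{1}
$$
all compatible with base change. The axioms express multilinearity, the symmetries of these isomorphisms, and the Jacobiator identity.

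We need only the form of the axioms. Each equates two isomorphisms between the same two expressions. Both are built from (1) and the constraints of the linear structure by composition, inversion, substitution, sums, scalar multiples and brackets.

> **Theorem** (Zhu [Z, Theorem 0.2]). The 2-groups $G(A)$ form a good fppf stack. With its tangent linear structure and the bracket obtained by differentiating the adjoint action, $\mathfrak g$ is naturally a Lie 2-algebra.

### Previous work

The only earlier proof I know is Zhu's, for $S$ quasi-compact and separated. It has two parts.

- For goodness, he compares $\mathcal C_{A'\times_AA''}$ with $\mathcal C_{A'}\times_{\mathcal C_A}\mathcal C_{A''}$ and transfers auto-equivalences between them [Z, §5.2].
- For the Lie structure, he categorifies Demazure's theory [De] for arbitrary good 2-groups [Z, §5.1]. This uses the automorphism 2-group of a Picard stack and a coherent Hall–Witt identity in three infinitesimal parameters. The axioms are treated one at a time, and several verifications are omitted.

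The structure obtained there is a *pseudo* Lie 2-algebra. It lacks the last isomorphism in (1), which is automatic when $2$ is invertible.

There are related results on Hochschild cohomology. Keller [Ke] interprets it as the Lie algebra of the derived Picard group. Lowen and Van den Bergh [LV1] define it for an abelian category through the injectives of the ind-completion. Hermann [He, §7.4], building on Schwede [Sc], studies extensions of the identity functor. Gerstenhaber structures on extensions of a monoidal unit are established under projectivity and flatness hypotheses in [LV2, VW]. We use none of these results.

### What is new

We replace both parts of Zhu's proof and use no result of [Z].

1. A one-line formula, (4) below, turns a linear self-extension of $\mathbf 1$ into an auto-equivalence. This identifies $\mathfrak g$ with the groupoid of such extensions. Both goodness conditions then reduce to additivity.
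2. One uniqueness statement, Proposition 6, constructs all the isomorphisms (1) and proves all the axioms. No individual coherence diagram has to be checked, and the theory of general good 2-groups is not needed.

The proof gives $[x,x]\cong0$ in every characteristic. It also gives an explicit formula for the bracket (§5), which Zhu asked for in [Z, §5.2].

## 2. Preliminaries

### The stack property

This is formal, and we include it for completeness. First, $\mathcal C$ satisfies flat descent, by the argument of [Ga, Propositions 5 and 8]. If $A\to B$ is faithfully flat, then $B$ and $B/A$ are flat. By Lazard's theorem and (AB5), $B\otimes-$ is exact and $X\to B\otimes X$ is monic. Beck's theorem then gives descent, as it does for modules.

It follows that the linear auto-equivalences of the stacks $\mathcal C|_{\operatorname{Spec}A}$ form a stack as $A$ varies. Such an auto-equivalence is a family $h_B\in G(B)$ commuting coherently with induction. Equivalently, by passing to adjoints, it commutes with the forgetful functors $U$. The isomorphism $Uh_B\cong h_AU$ is natural, so it commutes with the endomorphisms $b\in B$. It is therefore an isomorphism $h_B\cong(h_A)_B$. Thus $h\mapsto h_A$ identifies this stack with $G$. Being a kernel, $\mathfrak g$ is a stack too.

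### Extending natural transformations

The following standard lemma will be used in both halves of the proof.

**Lemma 1.** *Let $\mathcal P\to\mathcal A$ be a fully faithful functor to an abelian category, and let $F,F'$ be exact endofunctors of $\mathcal A$. Suppose that every object of $\mathcal A$ is a quotient of an object of $\mathcal P$, or that every object embeds in an object of $\mathcal P$. Then every natural transformation $\theta:F|_{\mathcal P}\to F'|_{\mathcal P}$ extends uniquely to $\mathcal A$.*

*Proof.* The two cases are dual, so consider the first. Choose a presentation $P_1\to P_0\xrightarrow{q}X\to0$ by objects of $\mathcal P$. We must take $\theta_X$ to be the induced map of cokernels.

We claim that $\theta_XF(f)=F'(f)\theta_P$ for every $f:P\to X$ with $P\in\mathcal P$. This is clear if $f$ factors through $q$. In general, cover $P\times_XP_0$ by an object $P'$ of $\mathcal P$. Then $v:P'\to P$ is epic and $fv$ factors through $q$. Apply the claim to $fv$ and cancel the epimorphism $F(v)$.

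Taking $f=\mathrm{id}$ shows that we have extended $\theta$. Taking $f=hq$ gives naturality with respect to any $h:X\to Y$. ∎

Suppose $B$ is an $A$-algebra that is free of finite rank. Every object of $\mathcal C_B$ is a quotient of some $B\otimes X$. Every morphism $B\otimes X\to B\otimes Y$ is a $B$-linear combination of morphisms $B\otimes f$. Hence:

> $(*)$ If $F,F'$ are exact $B$-linear endofunctors of $\mathcal C_B$, then $B$-linear maps $F(B\otimes X)\to F'(B\otimes X)$, natural in $X\in\mathcal C_A$, extend uniquely to $F\to F'$.

### Extensions

Let $\mathcal E(A,M)$ be the groupoid of objectwise exact sequences
$$0\to M\otimes\mathbf 1\xrightarrow{\,i\,}E\xrightarrow{\,p\,}\mathbf 1\to0$$
of $A$-linear endofunctors of $\mathcal C_A$. Put $\mathcal E(A)=\mathcal E(A,A)$. Each such $E$ is exact, being an extension of exact functors.

We write $\lambda_*$ and $\lambda^*$ for pushout and pullback of extensions. Pushout makes $\mathcal E(A,M)$ functorial in $M$, and
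$$\mathcal E(A,M\oplus N)\xrightarrow{\ \sim\ }\mathcal E(A,M)\times\mathcal E(A,N),\tag{2}$$
with inverse $(E,F)\mapsto E\times_{\mathbf 1}F$. The resulting linear structure on $\mathcal E(A)$ is given by the Baer sum and by $aE=a_*E$.

## 3. Goodness

Let $B=A\oplus M$ and $(g,\iota)\in\mathfrak g(A,M)$. Apply $g$ to
$$0\to M\otimes X\to B\otimes X\to X\to0$$
and identify the ends by $\iota$. This gives $E_g\in\mathcal E(A,M)$, with $E_g(X)=g(B\otimes X)$.

**Proposition 2.** *The functor $g\mapsto E_g$ is an equivalence $\mathfrak g(A,M)\to\mathcal E(A,M)$, natural in $A$ and $M$.*

*Proof.* *Naturality.* Base change in $A$ is computed on underlying objects on both sides. Given $\lambda:M\to N$, apply $g$ to $B\otimes X\to(A\oplus N)\otimes X$. The result is a map $E_g\to E_{g_{A\oplus N}}$ which is $\lambda$ on kernels and the identity on quotients. It identifies the target with $\lambda_*E_g$, compatibly with composition in $\lambda$.

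*Full faithfulness.* Since $g$ is $B$-linear and $\iota$ is natural, an element $m\in M$ acts on $E_g(X)$ by the same formula as on $B\otimes X$, namely
$$E_g(X)\xrightarrow{\,p\,}X\xrightarrow{\,m\otimes-\,}M\otimes X\xrightarrow{\,i\,}E_g(X).\tag{3}$$
So every isomorphism of extensions $E_g\to E_{g'}$ is $B$-linear. By $(*)$ it extends uniquely to an isomorphism $g\to g'$. This respects $\iota$ and $\iota'$, because the given isomorphism commutes with the epimorphisms $p$.

*Essential surjectivity.* An object of $\mathcal C_B$ is the same as an exact sequence $0\to K\to Y\to Q\to0$ in $\mathcal C_A$ together with an epimorphism $\mu:M\otimes Q\to K$. Here $K=MY$, and $\mu$ is the action of $M$. Morphisms are maps of sequences compatible with $\mu$.

Given $E\in\mathcal E(A,M)$, keep $K,Q,\mu$ and change the sequence by a Baer sum:
$$g_E(Y)=Y+\mu_*E(Q).\tag{4}$$
Baer sum is functorial for pairs of maps of sequences that agree on the ends. So $g_E$ is an $A$-linear functor. It is an equivalence, with quasi-inverse $g_{-E}$. If $M$ kills $Y$, then $K=0$ and $g_E(Y)=Y$. This defines $\iota$.

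A morphism $Y'\to Y$ that is zero on both ends has the form $Y'\to Q'\xrightarrow{h}K\to Y$. It induces the zero map $\mu'_*E(Q')\to\mu_*E(Q)$. Therefore $g_E$ sends it to the morphism given by the same $h$. Applied to multiplication by $m\in M$, this observation shows that $g_E$ is $B$-linear.

For $Y=B\otimes X$, the sequence is naturally split and $\mu=\mathrm{id}$, so $g_E(B\otimes X)=E(X)$. The projection $B\otimes X\to X$ goes to $p$. The inclusion $M\otimes X\to B\otimes X$ goes to $i$, by the same observation. Thus $E_{g_E}\cong E$. ∎

For $M=A$, the functor $g\mapsto E_g$ appears in [Z, §5.2]. Remark 5.1 there argues that it cannot be inverted, for lack of a value on morphisms $u_1+\varepsilon u_2$. For linear extensions, (4) supplies the value $E(u_1)+\varepsilon E(u_2)$.

**Proposition 3.** *$G$ is good.*

*Proof.* The projection $G(A\oplus M)\to G(A)$ is split by base change. So $(g,h)\mapsto g\circ h_{A\oplus M}$ is an equivalence
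$$\mathfrak g(A,M)\times G(A)\to G(A\oplus M)$$
over $G(A)$, natural in $M$. Now (G1) follows from Proposition 2 and (2). By naturality in $M$, Proposition 2 also identifies the linear structures of $\mathfrak g$ and $\mathcal E$. From now on we identify the two.

For (G2), let $\eta:X\to B\otimes X$ be the unit, and define
$$\rho:\mathcal E(B)\to\mathcal E(A,B),\qquad \rho(H)(X)=\eta^*H(B\otimes X).$$
This functor commutes with Baer sums and with pushout along elements of $B$.

For $E\in\mathcal E(A)$, the map of sequences $E(\eta)$ equals $\eta$ on both ends. It therefore gives $\rho(E_B)\cong\eta_*E$. Viewing $b_k$ as a map $A\to B$, we get
$$\rho\Phi(E_1,\dots,E_r)\cong\sum_k(b_k)_*E_k .$$
So $\rho\Phi$ is an equivalence by (2). It remains to show that $\rho$ is fully faithful.

Isomorphisms $H\to H'$ are splittings of $H'-H$, so it suffices to show that $\rho$ is bijective on splittings. By $(*)$, a splitting of $H$ is a natural $B$-linear section $B\otimes X\to H(B\otimes X)$. By adjunction, this is a natural lift $X\to H(B\otimes X)$ of $\eta$. That is exactly a splitting of $\rho(H)$. ∎

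## 4. The Lie 2-algebra structure

### The bracket

Put $D=A[t]/(t^2)$ and $X[t]=D\otimes X$. Let $\pi:X[t]\to X$ take the coefficient of $t$. By (G2), each $H\in\mathcal E(D)$ has the form $(H_0)_D+t(H_1)_D$. The proof of (G2) shows that
$$H_1(X)=\pi_*\eta^*H(X[t]).$$

The adjoint action of $g\in G(D)$ on $\mathfrak g(D)=\mathcal E(D)$ is $H\mapsto gHg^{-1}$, because base changes of $g$ commute with induction and with the forgetful functor. Here $g^{-1}$ is an adjoint quasi-inverse, which is unique up to unique isomorphism.

As in [De, Z], the bracket $[E,F]$ is the coefficient of $t$ in $\operatorname{Ad}_{g_E}(F_D)$, where $g_E\in G(D)$. That is,
$$[E,F](X)=\pi_*\eta^*\big(g_EF_Dg_E^{-1}\big)(X[t]).\tag{5}$$
This is functorial in $E$ and $F$. It commutes with base change, since every ingredient is computed on underlying objects.

### Connections

Following Atiyah [At], define an *$E$-connection* on $X$ to be a section $\nabla:X\to E(X)$ of $p$. Suppose $X$ and $Y$ both carry $E$-connections. Define an $A$-linear operator $d$ on $\operatorname{Hom}(X,Y)$ by
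$$E(f)\circ\nabla=\nabla\circ f+i\circ df.\tag{6}$$
In the splittings given by the connections, this says
$$E(f)=\begin{pmatrix}f&0\\ df&f\end{pmatrix}.\tag{7}$$

Each operation on extensions has a counterpart on connections. Let $\nabla$ be an $E$-connection and $\nabla'$ an $F$-connection on $X$. Sections pass through fibre products and pushouts, giving connections $\nabla+\nabla'$ for $E+F$ and $a\nabla$ for $aE$. The zero extension has its tautological connection $0$.

For the bracket, put $g=g_E$. By (3), the map
$$u=(\nabla,i):\ X[t]=X\oplus tX\longrightarrow E(X)=g(X[t])$$
is a $D$-linear isomorphism. Now $\nabla'[t]$ is an $F_D$-connection on $X[t]$. Applying $g$ gives a $gF_Dg^{-1}$-connection on $g(X[t])$. Transport it to $X[t]$ by $u$, and apply $\pi_*\eta^*$. By (5), the result is an $[E,F]$-connection on $X$, which we call $[\nabla,\nabla']$.

All these operations are natural with respect to isomorphisms of extensions.

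**Lemma 4.** *Let $X$ and $Y$ each carry an $E$-connection $\nabla$ and an $F$-connection $\nabla'$, with operators $d$ and $d'$ on $\operatorname{Hom}(X,Y)$. The operators of $0$, $\nabla+\nabla'$, $a\nabla$ and $[\nabla,\nabla']$ are respectively $0$, $d+d'$, $a\,d$ and $dd'-d'd$.*

*Proof.* The first three are immediate from (6).

For the last, identify $\operatorname{Hom}_{\mathcal C_D}(X[t],Y[t])$ with $\operatorname{Hom}(X,Y)[t]$, and extend $d,d'$ to it $D$-linearly. The operator of $\nabla'[t]$ is then $d'$. The map $\varphi\mapsto u^{-1}g(\varphi)u$ is $D$-linear. By (6) it sends $f\in\operatorname{Hom}(X,Y)$ to $f+t\,df$, so it equals $1+td$. The transported connection therefore has operator
$$(1+td)\,d'\,(1+td)^{-1}=d'+t\,(dd'-d'd).$$
Applying $\pi_*\eta^*$ extracts the coefficient of $t$. ∎

A given object need not admit a connection, but enough objects do. The proof is a small-object argument of the kind used to construct free algebras for pointed endofunctors [Kl].

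**Lemma 5.** *Given $E_1,\dots,E_n\in\mathcal E(A)$, every object of $\mathcal C_A$ embeds in an object that has an $E_k$-connection for each $k$.*

*Proof.* A *partial $E$-connection* on $X$ is a subobject $X'\subset X$ with a lift $s:X'\to E(X)$ of the inclusion. We first show that it extends to all of $X$ if we enlarge the ambient object.

Let $q:E(X)\to Y=E(X)/s(X')$ be the quotient map. The map $j=qi_X:X\to Y$ is monic, since $s(X')\cap\ker p=0$. The map
$$E(j)-i_Yq:\ E(X)\to E(Y)$$
vanishes on $i_X(X)$, by naturality of $i$. So it equals $s'p_X$ for some $s':X\to E(Y)$. Composing with $p_Y$ gives $p_Ys'=j$. Precomposing with $s$ gives $s'|_{X'}=E(j)s$. Thus $s'$ is a partial connection on $Y$, defined on $X$ and extending $s$.

Start with $X_0=X$ and the $n$ partial connections defined on the zero subobject. Apply this step to $E_1,\dots,E_n,E_1,\dots$ in turn, each time carrying the other partial connections along $j$. We get a chain $X_0\subset X_1\subset\cdots$. Let $X_\infty$ be its colimit.

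For each $k$ we have compatible maps $X_m\to E_k(X_{m+1})\to E_k(X_\infty)$ for infinitely many $m$. They define an $E_k$-connection on $X_\infty$. By (AB5), $X\to X_\infty$ is monic. ∎

### All the axioms at once

Fix $\mathbf E=(E_1,\dots,E_n)$. Let $\mathcal P$ be the category whose objects are tuples $(X,\nabla_1,\dots,\nabla_n)$, with $\nabla_k$ an $E_k$-connection on $X$. Its morphisms are *all* morphisms of the underlying objects. Thus $\mathcal P\to\mathcal C_A$ is fully faithful.

An *expression* $w$ is a formula built from variables $x_1,\dots,x_n$ and $0$ using sums, scalars from $A$, and brackets. It determines an extension $w(\mathbf E)$, and a $w(\mathbf E)$-connection $w(\nabla)$ on every object of $\mathcal P$. Call an isomorphism of extensions $w(\mathbf E)\to w'(\mathbf E)$ *horizontal* if it carries $w(\nabla)$ to $w'(\nabla)$ on every object of $\mathcal P$.

**Proposition 6.** *There is at most one horizontal isomorphism $w(\mathbf E)\to w'(\mathbf E)$. One exists if $w=w'$ is an identity of Lie algebras over $A$.*

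*Proof.* On an object of $\mathcal P$, both extensions are split by their connections. So there is exactly one isomorphism of extensions $\theta:w(\mathbf E)(X)\to w'(\mathbf E)(X)$ matching the connections. Uniqueness follows from Lemmas 1 and 5.

Take two objects of $\mathcal P$, with underlying objects $X$ and $Y$. Let $d_1,\dots,d_n$ be the operators of their connections. By Lemma 4, the operator of $w(\nabla)$ is $w(d_1,\dots,d_n)$, evaluated in the ordinary Lie algebra $\operatorname{End}_A(\operatorname{Hom}(X,Y))$. If $w=w'$ is a Lie identity, the operators of $w(\nabla)$ and $w'(\nabla)$ therefore agree. By (7), this says that $\theta$ is natural on $\mathcal P$.

By Lemmas 1 and 5, $\theta$ extends to $\mathcal C_A$. The extension commutes with $i$ and $p$ by the uniqueness in Lemma 1, so it is an isomorphism of extensions. ∎

**Proof of the Theorem.** The stack property was shown in §2, and goodness is Proposition 3. Each formula in (1) is an identity of Lie algebras. Define the isomorphisms (1) to be the horizontal ones given by Proposition 6.

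*They are natural.* Conjugating a horizontal isomorphism by isomorphisms $E_k\cong E'_k$ gives a horizontal isomorphism. Naturality follows by uniqueness.

*They commute with base change.* Let $A\to B$ be any ring map. An $E_B$-connection on $Y\in\mathcal C_B$ is just a $B$-linear $E$-connection on the underlying object, and the operations on connections are computed on underlying objects. So the base change of a horizontal isomorphism is horizontal, and uniqueness applies again.

*They satisfy the axioms.* We use three observations.

- The constraints of the linear structure are horizontal. For an expression $w$ without brackets, $w(\mathbf E)$ is the pushout of $E_1\times_{\mathbf 1}\dots\times_{\mathbf 1}E_n$ along the linear form $w:A^n\to A$. The connection $w(\nabla)$ is the image of $(\nabla_1,\dots,\nabla_n)$. The constraints are the canonical isomorphisms between such pushouts, so they preserve this image.
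- Composites and inverses of horizontal isomorphisms are horizontal. So are their sums, scalar multiples and brackets, since the operations on connections are natural.
- Horizontality survives substituting expressions $v_k$ for the variables. An isomorphism that respects all choices of connections for the $v_k(\mathbf E)$ respects the choices $v_k(\nabla)$ in particular.

Hence the two sides of any axiom are horizontal isomorphisms between the same two expressions. By Proposition 6 they are equal.

The construction is canonical, so it is also compatible with linear equivalences of $\mathcal C$. ∎

## 5. Complement: a formula for the bracket

This section is not needed for the Theorem. The formula compares the two composites $EF$ and $FE$, in the spirit of Schwede's description of the Gerstenhaber bracket [Sc].

**Proposition 7.** *The extension $[E,F]$ is canonically the homology of*
$$E\oplus F\xrightarrow{\ \alpha\ }EF\oplus FE\xrightarrow{\ \beta\ }E\oplus F,$$
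$$\alpha=\begin{pmatrix}Ei_F&i_EF\\ i_FE&Fi_E\end{pmatrix},\qquad
\beta=\begin{pmatrix}Ep_F&-p_FE\\ p_EF&-Fp_E\end{pmatrix}.$$
*Its inclusion and projection are induced by $i_Ei_F:\mathbf 1\to EF$ and $p_Ep_F:EF\to\mathbf 1$.*

*Proof.* Since $E$ and $F$ are exact, both $EF$ and $FE$ are extensions of $E\times_{\mathbf 1}F$ by $\mathbf 1$. In both, the kernel of the projection to $\mathbf 1$ is the pushout $L=E\sqcup_{\mathbf 1}F$, with the same map to $E\times_{\mathbf 1}F$. Hence $\ker\beta=EF\times_{E\times_{\mathbf 1}F}FE$ maps onto $\mathbf 1$, with kernel
$$L\times_{L/\mathbf 1}L=\Delta(L)\oplus(\mathbf 1\oplus0).$$
The diagonal $\Delta(L)$ is $\operatorname{im}\alpha$. So the homology $H$ lies in $\mathcal E(A)$.

Connections $\nabla,\nabla'$ for $E,F$ give an $H$-connection, represented by $\sigma=(E(\nabla')\nabla,\ F(\nabla)\nabla')$. Applying (6) twice gives
$$(EF\oplus FE)(f)\,\sigma-\sigma f=\alpha(\nabla\,d'f,\ \nabla'\,df)+(i_Ei_F\,dd'f,\ i_Fi_E\,d'df).$$
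Modulo $\operatorname{im}\alpha$, the right side is $(i_Ei_F\,(dd'-d'd)f,\ 0)$. By Lemma 4, $\sigma$ and $[\nabla,\nabla']$ therefore have the same operator. The proof of Proposition 6 now gives a unique isomorphism $H\cong[E,F]$ matching them. ∎
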